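\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Qpb}{\overline{\mathbf{Q}}_p}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\BdR}{\mathrm{B}_{\mathrm{dR}}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\s}{\mathcal{S}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
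\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\WD}{WD}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\spec}{Spec}
\newcommand{\sgl}{\sigma_{\GL_n}}
\newcommand{\ssl}{\sigma_{\SL_n}}

\title[Comparing deformation rings for $\PGL_n$ and $\GL_n$]{A short comparison of potentially semi-stable deformation rings for $\PGL_n$ and $\GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of David and Rozensztajn that expresses potentially semi-stable deformation rings for $\PGL_n$ in terms of those for $\GL_n$, and of its application to the Breuil--Mézard conjecture. The main step is the extraction of an $n$-th root in $\BdR^+$. We also correct the set indexing the decomposition, which is too small for some $n$ that are not square-free.
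\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$, a finite extension $K$ of $\Q_p$, and an integer $n\geq 2$ prime to $p$. Kisin \cite{Kis08} constructed rings parametrizing the potentially semi-stable deformations of a mod $p$ representation of the Galois group of $K$ with values in $\GL_n$, and Balaji \cite{Bal} extended the construction to reductive groups. For $\GL_n$, the cycles of the special fibers are predicted by the Breuil--Mézard conjecture \cite{BM,EG}.

David and Rozensztajn \cite{DR} treated the group $\PGL_n$. Their main theorem decomposes the generic fiber of a ring for $\PGL_n$ as a product of generic fibers of rings for $\GL_n$ with fixed determinant. From this they obtain an equality of cycles, and they deduce a Breuil--Mézard conjecture for $\PGL_n$ from the one for $\GL_n$. Their proof lifts each closed point to $\GL_n$ by Tate's theorem and a cocycle argument. It makes the lift de Rham by a theorem of Di Matteo \cite{DiM}, which rests on Sen theory and on Fontaine's classification of $\BdR$-representations, and then twists it several times. Finally it passes from closed points to rings using the reducedness theorem of Bellovin and Gee \cite{BG}.

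Our proof needs none of these steps. Once a residual lift and a determinant are fixed, a projective deformation has exactly one lift, and we show directly that this lift is de Rham (Theorem \ref{key}). Matrix units in the de Rham module of the adjoint representation give a basis on which the Galois group acts by scalars. After dividing this basis by an $n$-th root of its determinant, the scalars are roots of unity. The argument works with Artinian coefficients, so reducedness plays no role, and the comparison of rings (Theorem \ref{main}) and of cycles (Theorem \ref{cycles}) follows at once. The passage to the Breuil--Mézard conjecture (Theorem \ref{BM}) then reduces to Frobenius reciprocity.

As in \cite{DR}, we take for granted Fontaine's formalism, the fact that de Rham representations are potentially semi-stable, and the existence and dimension of Kisin's rings. We also quote one standard property of Serre weights. Tate's theorem only serves to choose a residual lift when none is given.

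The statement in \cite{DR} requires a correction. The proof of \cite[Theorem 3.3.7]{DR} assumes that two lifts to $\GL_n$ of an inertial type for $\PGL_n$ differ by a character that extends to the Galois group. This can fail, and the product formula \cite[Theorem 4.2.2]{DR} is false as printed for $n=4$ (Example \ref{counter}). We prove the formula for every $n$, with the product taken over \emph{all} lifts having the prescribed determinant. The printed formula is therefore true exactly when the extra factors vanish. There are no extra factors when $n$ is square-free, for instance. The printed formula also holds for every $n$ if the notion of inertial type is suitably refined (Remark \ref{refined}).

The comparison theorem, the use of a fixed determinant, and the definitions of types and cycles for $\SL_n$ are due to David and Rozensztajn. The idea of lifting $p$-adic Hodge theoretic properties through an isogeny after a finite extension of $K$ goes back to Wintenberger \cite{Win}; see also \cite{Con}, \cite{Pat}, and Xiao's simplification \cite{Xia} of Di Matteo's theorem. For coefficients in a field, Theorem \ref{key} follows from these works. What we offer is a direct proof that also covers Artinian coefficients.

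\subsection{Plan of the article}

Section \ref{hodge} describes Hodge types and inertial types for $\PGL_n$ through the adjoint representation. Section \ref{lifts} contains the lifting theorem. Section \ref{rings} compares the deformation rings and their cycles, and gives the counterexample. Section \ref{secBM} deals with the Breuil--Mézard conjecture.

\subsection{Notation}

We write $\Gamma_K\supset W_K\supset I_K$ for the Galois, Weil and inertia groups of $K$, and $k$ for its residue field, of cardinality $q$. The coefficient field $E\subset\Qpb$ is finite over $\Q_p$, with ring of integers $\O$, uniformizer $\varpi$ and residue field $\F$. It contains the image of every embedding $\iota:K\to\Qpb$, and is large enough for the types under discussion to be defined over it. The projection $\GL_n\to\PGL_n$ is denoted by $u$. All Galois representations are continuous.

Class field theory sends uniformizers to geometric Frobenius elements. It identifies smooth characters of $\O_K^\times$ with the smooth characters of $I_K$ that extend to $W_K$. Such a character is \emph{tame} if it factors through $k^\times$.

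The cyclotomic character has Hodge--Tate weight $1$ and reduction $\omega$. Let $\chi_\iota$ be a Lubin--Tate character corresponding to $\iota$ on $\O_K^\times$. A de Rham character $\psi$ with weights $(w_\iota)$ is potentially crystalline, and $\psi|_{I_K}=\psi_0\prod_\iota\chi_\iota^{w_\iota}$, where the smooth character $\psi_0$ is its inertial type.

The symbol $\bullet$ stands for either ``semi-stable'' or ``crystalline''.

\section{$p$-adic Hodge theory for $\PGL_n$-representations}\label{hodge}

\subsection{Hodge types and inertial types}

Let $B$ be a finite local $E$-algebra with residue field $F$. It is canonically an $F$-algebra, and we fix an $E$-embedding $F\subset\Qpb$. A representation $V$ of $\Gamma_K$ on a finite free $B$-module is de Rham, or potentially $\bullet$, if it is so over $\Q_p$. Fontaine's functors \cite{Fon} are exact on such representations, and commute with tensor products and duals over $B$. We use Berger's theorem \cite{Ber} that \emph{every de Rham representation of $\Gamma_K$ is potentially semi-stable}.

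To a de Rham $V$ are attached the filtered spaces
\[
D_\iota(V)=D_{\mathrm{dR}}(V\otimes_BF)\otimes_{K\otimes_{\Q_p}F,\,\iota}\Qpb
\]
and the Weil--Deligne representation $\WD(V)$ of $V\otimes_B F$, with coefficients in $\Qpb$. Suppose that $V$ has rank $n$. Its \emph{Hodge type} is the family $\ell$ of tuples $\ell_\iota=(\ell_{1,\iota}\geq\dots\geq\ell_{n,\iota})$ such that the jumps of $D_\iota(V)$ are the $-\ell_{a,\iota}$. We call $\ell$ \emph{regular} if all these inequalities are strict, and we put $|\ell_\iota|=\sum_a\ell_{a,\iota}$. The \emph{inertial type} of $V$ is $\WD(V)|_{I_K}$.

A Hodge type $\lambda$ for $\PGL_n$ is a family $\ell$ with each $\ell_\iota$ taken modulo $\Z(1,\dots,1)$, and we say that $\ell$ lifts $\lambda$. An inertial type for $G=\GL_n$ or $\PGL_n$ is a conjugacy class of homomorphisms $I_K\to G(\Qpb)$ with open kernel that extend to $W_K$.

For $\rho:\Gamma_K\to\PGL_n(B)$, let $\ad\rho$ be the algebra $M_n(B)$ with $\Gamma_K$ acting by conjugation.

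\begin{defi}\label{deftypes}
We say that $\rho$ is de Rham, or potentially $\bullet$, if $\ad\rho$ is. In that case $D_\iota(\ad\rho)$ and $\WD(\ad\rho)$ are matrix algebras over $\Qpb$.
\begin{enumerate}
\item The Hodge type of $\rho$ is the class of $\ell$ if each $D_\iota(\ad\rho)$ is isomorphic, as a filtered algebra, to $\End(W_\iota)$ for a filtered space $W_\iota$ with jumps $-\ell_{a,\iota}$.
\item The inertial type of $\rho$ is the homomorphism from $I_K$ to the group of algebra automorphisms of $\WD(\ad\rho)$, which is $\PGL_n(\Qpb)$.
\end{enumerate}
\end{defi}

These are the definitions of \cite{Bal} and \cite{DR}, read on the faithful representation $M_n$. Indeed, those are phrased in terms of a fiber functor $\eta$ over $\Qpb$ carrying a filtration or an action of $I_K$. An isomorphism of $\eta$ with the forgetful functor identifies the algebra $\eta(M_n)$ with $M_n$, and $\Aut^\otimes(\eta)$ with $\Aut(M_n)=\PGL_n$. This gives (2). For (1), a cocharacter splitting the filtration lifts to $\GL_n$, and so provides $W_\iota$. Conversely, the filtered algebra $\End(W)$ determines the jumps of $W$ up to a shift, because $(\Fil^i\End W)W=\Fil^{i+i_0}W$, where $i_0$ is the smallest jump.

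\begin{lemm}\label{easy}
Let $r:\Gamma_K\to\GL_n(B)$ be potentially semi-stable of type $(\ell,t)$, and let $\lambda$ be the class of $\ell$. Then $u\circ r$ is potentially semi-stable of type $(\lambda,u\circ t)$. If $\det r$ is potentially crystalline, then $r$ is potentially crystalline if and only if $u\circ r$ is.
\end{lemm}

\begin{proof}
Let $V$ be the space of $r$. We have $\ad(u\circ r)=\End_B(V)$, and Fontaine's functors commute with $\End$. This gives the first assertion.

Let $N$ be the monodromy operator of $V$ over a large enough extension of $K$. Those of $\End_B(V)$ and $\det V$ are $[N,-]$ and $\operatorname{tr}N$. They both vanish if and only if $N$ is a scalar of trace zero, that is, $N=0$.
\end{proof}

\subsection{Deformation rings}\label{defrings}

Let $\ov r:\Gamma_K\to\GL_n(\F)$ be a representation, let $\ov\rho=u\circ\ov r$, and let $\psi:\Gamma_K\to\O^\times$ lift $\det\ov r$. Let $R^\square(\ov\rho)$ be the framed deformation ring of $\ov\rho$, and $\tilde R^{\square,\psi}(\ov r)$ that of $\ov r$ with determinant $\psi$. A \emph{point} of one of these rings is an $\O$-algebra homomorphism to a finite local $E$-algebra $B$. It defines a representation with coefficients in $B$.

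By \cite[Theorem 2.7.6 and Corollary 2.7.7]{Kis08}, the ring $\tilde R^{\square,\psi}(\ov r)$ has a $p$-torsion free quotient $\tilde R^{\bullet,\psi}(\ell,t,\ov r)$ through which a point factors if and only if it is potentially $\bullet$ of type $(\ell,t)$. For regular $\ell$, this quotient is zero or has dimension
\[
d=n^2+[K:\Q_p]\,n(n-1)/2
\]
(see \cite[\S3.3]{Kis08} and \cite[Lemma 4.3.1]{EG}). The $p$-torsion free quotient $R^\bullet(\lambda,\tau,\ov\rho)$ of $R^\square(\ov\rho)$ is defined by the same condition on points \cite{Bal,BG}. Its existence will also follow from the proof of Theorem \ref{main}.

\section{Lifting from $\PGL_n$ to $\GL_n$}\label{lifts}

\subsection{Lifts with a given determinant}

\begin{prop}\label{univ}
The map $r\mapsto u\circ r$ induces an isomorphism $R^\square(\ov\rho)\simeq\tilde R^{\square,\psi}(\ov r)$.
\end{prop}

\begin{proof}
Let $\rho$ be a deformation of $\ov\rho$ to a complete local Noetherian $\O$-algebra $A$ with residue field $\F$. The lifts of $\rho(g)$ to $\GL_n(A)$ that reduce to $\ov r(g)$ form a torsor under $1+\m_A$, and $x\mapsto x^n$ is a bijection of $1+\m_A$. So exactly one of them, say $r(g)$, has determinant $\psi(g)$. Uniqueness shows that $r$ is a homomorphism. Uniqueness over $A/\m_A^i$ shows that $r$ modulo $\m_A^i$ has open kernel, so $r$ is continuous.
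\end{proof}

\subsection{De Rham lifts}

\begin{theo}\label{key}
Let $\ell$ lift $\lambda$, and let $\psi:\Gamma_K\to E^\times$ be a de Rham character with weights $|\ell_\iota|$. Let $B$ be a finite local $E$-algebra, and let $r:\Gamma_K\to\GL_n(B)$ have determinant $\psi$. If $u\circ r$ is de Rham of Hodge type $\lambda$, then $r$ is de Rham of Hodge type $\ell$.
\end{theo}

\begin{proof}
Let $L\subset\Qpb$ be a finite extension of $K$ containing the $n$-th roots of unity and all conjugates of $F$. Restriction to $\Gamma_L$ changes neither the de Rham property nor the weights, so we may enlarge $L$ freely. The ring $\BdR\otimes_{\Q_p}B$ is the product, over the embeddings $j:F\to L$, of the $\Gamma_L$-stable rings $C=\BdR\otimes_{j,F}B$. Each $C$ is Artinian local with residue field $\BdR$.

Fix $j$, and let $\iota$ be the embedding of $K$ for which $j\circ\iota$ is the inclusion. Write $\ell_a=\ell_{a,\iota}$. In this proof a bar denotes reduction from $C$ to $\BdR$. Let $\xi$ be a uniformizer of $\BdR^+$, let $\Lambda=(\BdR^+)^n$, and let $\Gamma_L$ act semi-linearly on $C^n$ through $r$. It suffices to find a basis $v_1,\dots,v_n$ of $C^n$, fixed by an open subgroup of $\Gamma_L$, such that
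\begin{equation}\label{lattice}
\xi^{\ell_1}\ov v_1,\dots,\xi^{\ell_n}\ov v_n\ \text{ is a basis of }\Lambda .
\end{equation}
Indeed, having invariant bases for all $j$ means that $r$ is de Rham, and \eqref{lattice} says that the jumps at $\iota$ are the $-\ell_a$.

\smallskip
\emph{Step 1: a basis on which $\Gamma_L$ acts by scalars.}
Put $D=\End_C(C^n)^{\Gamma_L}$ and $\ov D=\End_{\BdR}(\BdR^n)^{\Gamma_L}$. As $\ad(u\circ r)$ is de Rham, the map $D\to\ov D$ is surjective. Its kernel is nilpotent.

By Definition \ref{deftypes}(1), after enlarging $L$ the algebra $\ov D$ contains a system of matrix units $\varepsilon_{ab}\in\Fil^{\ell_b-\ell_a}\ov D$. The elements $\xi^{\ell_a-\ell_b}\varepsilon_{ab}$ are then matrix units in $\End(\Lambda)$. In particular $\varepsilon_{11}\Lambda$ is free of rank one. Let $\xi^{\ell_1}\ov v_1$ be a generator. Then the vectors $\ov v_a=\varepsilon_{a1}\ov v_1$ satisfy \eqref{lattice}.

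Lift $\varepsilon_{11}$ to an idempotent $e_1\in D$, and for $a\geq2$ lift $\varepsilon_{a1}$ to any $e_a\in D$. The direct summand $e_1C^n$ is free of rank one. Choose a generator $v_1$ lifting $\ov v_1$, and put $v_a=e_av_1$. By Nakayama's lemma the $v_a$ form a basis of $C^n$. Since $\Gamma_L$ commutes with the $e_a$, it preserves $Cv_1$, and there are scalars $c(g)\in C^\times$ such that
\begin{equation}\label{scalar}
g\,v_a=c(g)\,v_a\qquad\text{for all }a\text{ and all }g\in\Gamma_L .
\end{equation}

\smallskip
\emph{Step 2: normalizing the determinant.}
As $\psi$ is de Rham of weight $|\ell_\iota|$, the module $\bigwedge^nC^n$ has a $\Gamma_L$-invariant generator $w$ such that $\xi^{|\ell_\iota|}\ov w$ generates $\bigwedge^n\Lambda$. Write $v_1\wedge\dots\wedge v_n=zw$. By \eqref{lattice}, $\ov z$ is a unit of $\BdR^+$.

The residue field of $\BdR^+$ is algebraically closed of characteristic $0$. Hensel's lemma, applied in $\BdR^+$ and then in $C$, gives $y\in C$ with $y^n=z$ and $\ov y\in(\BdR^+)^\times$. Replace every $v_a$ by $y^{-1}v_a$. Then \eqref{lattice} still holds, \eqref{scalar} holds with new scalars $c(g)$, and $v_1\wedge\dots\wedge v_n=w$.

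Since $w$ is invariant, we get $c(g)^n=1$. As $C$ is a local $L$-algebra, $c(g)$ lies in $\mu_n(L)$, so the cocycle $c$ is a homomorphism. Its kernel has finite index, and is closed because it is the stabilizer of $v_1$. It is therefore open, and it fixes all the $v_a$.
\end{proof}

For an inertial type $\tau$ for $\PGL_n$ and a de Rham character $\psi$, put
\[
T(\tau,\psi)=\{\text{inertial types $t$ for $\GL_n$}\ :\ u\circ t=\tau,\ \det t=\psi_0\}.
\]

\begin{coro}\label{points}
Let $\ell$ and $\psi$ be as in Theorem \ref{key}, and let $r:\Gamma_K\to\GL_n(B)$ have determinant $\psi$. Then $u\circ r$ is potentially $\bullet$ of type $(\lambda,\tau)$ if and only if $r$ is potentially $\bullet$ of type $(\ell,t)$ for some $t\in T(\tau,\psi)$.
\end{coro}

\begin{proof}
Suppose that $u\circ r$ is potentially $\bullet$ of type $(\lambda,\tau)$. By Theorem \ref{key} and Berger's theorem, $r$ is potentially semi-stable of Hodge type $\ell$. Its inertial type $t$ has determinant $\psi_0$. By Lemma \ref{easy}, $u\circ t=\tau$ and $r$ is potentially $\bullet$. The converse follows from the same lemma.
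\end{proof}

\subsection{Lifts of inertial types}

Two inertial types for $\GL_n$ are in the same \emph{twist class} if they differ by a smooth character of $\O_K^\times$.

Let $\X$ be the group of smooth characters of $I_K$ killed by $n$. It is cyclic of order $n$, and a suitable Frobenius element $\phi$ acts on it by $\beta\mapsto\beta^q$. Its $(q-1)$-torsion subgroup $\Gg_I$ consists of the restrictions of the characters of $\Gamma_K$ killed by $n$.

Let $t$ be a lift of $\tau$, and let $\X(\tau)$ be the group of characters $\beta$ of $I_K$ with $t\otimes\beta\simeq t$. It is contained in $\X$ and does not depend on $t$. Put $\Gg_I(\tau)=\Gg_I\cap\X(\tau)$ and $\Qq(\tau)=\Gg_I/\Gg_I(\tau)$. The group $\Qq(\tau)$ is the index set used in \cite{DR}.

\begin{lemm}\label{index}
The lifts of $\tau$ form finitely many twist classes, and $T=T(\tau,\psi)$ is finite. A twist class that meets $T$ does so in a single free orbit of $\Qq(\tau)$. If $T$ is non-empty, it is a single orbit in each of the following cases:
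\begin{enumerate}
\item $\X(\tau)$ is trivial;
\item $n/\gcd(n,q-1)$ is prime to $q-1$, as happens when $n$ is square-free or divides $q-1$.
\end{enumerate}
\end{lemm}

\begin{proof}
Fix a lift $t$. Up to conjugation, any other is $t\otimes\beta$ for a smooth character $\beta$ of $I_K$. Since $W_K=I_K\rtimes\phi^{\Z}$, the representation $t\otimes\beta$ extends to $W_K$ if and only if $\beta^\phi/\beta\in\X(\tau)$. This element of a finite group determines the twist class.

If $t\in T$, it follows that
\[
T=\{t\otimes\beta:\beta\in\X,\ \beta^{q-1}\in\X(\tau)\}.
\]
The elements of $T$ in the twist class of $t$ are its twists by $\Gg_I$. With $e=\#\X(\tau)$, we find
\[
\#T=\gcd(n/e,q-1),\qquad \#\Qq(\tau)=\gcd(n,q-1)/\gcd(e,q-1).
\]
These numbers agree when $e=1$. In case (2), for every divisor $m$ of $n$, the integer $\gcd(m,q-1)$ is the part of $m$ supported on the primes dividing $q-1$. So they agree again.
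\end{proof}

\section{Deformation rings for $\PGL_n$ in terms of $\GL_n$}\label{rings}

\subsection{Comparison of the rings}\label{setup}

Fix $\ov\rho:\Gamma_K\to\PGL_n(\F)$, a Hodge type $\lambda$ and an inertial type $\tau$. Choose a lift $\ov r$ of $\ov\rho$, a lift $\ell$ of $\lambda$, and a de Rham character $\psi$ with weights $|\ell_\iota|$ that lifts $\det\ov r$. Such choices are always possible. A lift $\ov r$ exists after enlarging $\F$, by Tate's theorem \cite[\S6]{Ser}, and for $\psi$ one can take $\prod_\iota\chi_\iota^{|\ell_\iota|}$ times a Teichmüller lift.

Put $T=T(\tau,\psi)$ and $R=R^\square(\ov\rho)$. Using Proposition \ref{univ}, write
\[
A=R^\bullet(\lambda,\tau,\ov\rho)=R/J,\qquad A_t=\tilde R^{\bullet,\psi}(\ell,t,\ov r)=R/I_t\quad(t\in T).
\]

\begin{theo}\label{main}
We have $J=\bigcap_{t\in T}I_t$. The ideals $I_t[1/p]$ are pairwise coprime, and their product is $J[1/p]$. The natural map $A\to\prod_{t\in T}A_t$ is injective, and induces an isomorphism
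\[
R^\bullet(\lambda,\tau,\ov\rho)[1/p]\ \simeq\ \prod_{t\in T}\tilde R^{\bullet,\psi}(\ell,t,\ov r)[1/p].
\]
In particular, $\prod_tA_t$ is a $p$-torsion free $A$-module that is generically free of rank one.
\end{theo}

\begin{proof}
The residue fields of $R[1/p]$ at maximal ideals $\m$ are finite over $E$, so each $R[1/p]/\m^i$ is a finite local $E$-algebra. By Krull's intersection theorem, an ideal of $R[1/p]$ is therefore determined by the points that kill it.

No point kills two of the $I_t$, since a representation has only one inertial type. So the $I_t[1/p]$ are pairwise coprime. As the target of a point is local, a point kills their product if and only if it kills one of them. By Corollary \ref{points}, this happens if and only if it kills $J$. Hence
\[
J[1/p]=\prod_tI_t[1/p]=\bigcap_tI_t[1/p],
\]
and the Chinese remainder theorem gives the isomorphism. The rings $A$ and $A_t$ are $p$-torsion free, so $J=\bigcap_tI_t$ and no minimal prime of $A$ contains $p$. The remaining assertions follow.
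\end{proof}

When $T$ is empty, the theorem says that $A=0$.

\subsection{Comparison of the cycles}

For a finite $R$-module $M$ whose support has dimension at most $i$, let
\[
Z_i(M)=\sum_{\dim R/\mathfrak p=i}\operatorname{length}(M_{\mathfrak p})\,[\mathfrak p].
\]
This is additive in exact sequences.

\begin{theo}\label{cycles}
Assume that $\lambda$ is regular. The cycles $Z_d(A_t)$ have disjoint supports, and
\[
Z_d(A)=\sum_{t\in T}Z_d(A_t),\qquad Z_{d-1}(A/\varpi)=\sum_{t\in T}Z_{d-1}(A_t/\varpi).
\]
\end{theo}

\begin{proof}
A prime occurring in $Z_d(A_t)$ is minimal over $I_t$, so it does not contain $p$. By coprimality it contains no other $I_{t'}$.

The cokernel $Q$ of $A\to\prod_tA_t$ is killed by a power of $\varpi$, so its support has dimension at most $d-1$. This gives the first formula. For the second, we use the exact sequences
\begin{gather*}
0\to Q[\varpi]\to A/\varpi\to\prod_tA_t/\varpi\to Q/\varpi\to0,\\
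0\to Q[\varpi]\to Q\xrightarrow{\varpi}Q\to Q/\varpi\to0,
\end{gather*}
as in \cite[\S2.2]{EG}. The second shows that $Z_{d-1}(Q[\varpi])=Z_{d-1}(Q/\varpi)$, and the first then gives the result.
\end{proof}

\subsection{The index set}

In \cite{DR} one fixes $t\in T$, and products and sums run over the types $t\otimes\alpha$ with $\alpha\in\Qq(\tau)$. When these exhaust $T$, for instance in the cases of Lemma \ref{index}, our two theorems are exactly \cite[Theorems 4.2.2, 4.2.4, 4.2.5 and 4.3.2]{DR}. In general the other elements of $T$ cannot be left out.

\begin{rema}\label{refined}
Two de Rham lifts of a projective representation differ by a de Rham character. So the twist class $c$ of their inertial types depends only on the projective representation. By Theorem \ref{main}, prescribing $c$ cuts out an open and closed part of $\spec A[1/p]$, namely the generic fiber of
\[
A_c=R\big/\textstyle\bigcap_{t\in c\cap T}I_t .
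\]
Theorems \ref{main} and \ref{cycles} hold for $A_c$, with the same proofs and with index set $c\cap T$. This set is empty or a free orbit of $\Qq(\tau)$. Thus the formulas of \cite{DR} hold as written, for every $n$, if an inertial type for $\PGL_n$ is taken to mean a twist class.
\end{rema}

\begin{exam}\label{counter}
Take $n=4$ and $K=\Q_p$ with $p\equiv3\pmod4$. Let $K'$ be the unramified quadratic extension of $K$, with Lubin--Tate characters $\chi_1$ and $\chi_2$. Put $m=(p^2-1)/4$, and let $\beta$ be the Teichmüller lift of $\ov\chi_1^{\,m}$. On inertia, $\beta$ has order $4$ and $\beta^\phi=\beta^{-1}$. Inducing from $\Gamma_{K'}$ to $\Gamma_K$, set
\[
r=\Ind(\chi_1^m\chi_2^{-1})\oplus\Ind(\beta^2\chi_2^{-2}),\qquad
r'=\Ind(\beta\chi_2^{-1})\oplus\Ind(\beta\chi_1^m\chi_2^{-2}).
\]
Both are potentially crystalline, of regular Hodge type $\ell=(m,0,-1,-2)$. The inducing characters have the same reductions and the same product, so $r$ and $r'$ have the same reduction $\ov r$ and the same determinant $\psi$. Their inertial types are
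\[
t=1\oplus1\oplus\beta^2\oplus\beta^2,\qquad t'=\beta\oplus\beta\oplus\beta^{-1}\oplus\beta^{-1}=t\otimes\beta .
\]
Hence $t$ and $t'$ lift the same $\tau$, and both $A_t$ and $A_{t'}$ are non-zero.

A character carrying $t$ to $t'$ must be $\beta^{\pm1}$, which does not extend to $W_K$. So two twist classes occur on $\spec A[1/p]$. The product in \cite[Theorem 4.2.2]{DR} accounts for only one of them, whichever lifts are chosen.
\end{exam}

\section{Transfer of the Breuil--Mézard conjecture}\label{secBM}

We keep the notation of Paragraph \ref{setup}, and assume that $\lambda$ is regular.

\subsection{Serre weights}

Let $\s$ and $\Sigma$ be the sets of isomorphism classes of irreducible $\ov\F_p$-representations of $\GL_n(k)$ and $\SL_n(k)$. These are also the irreducible smooth $\ov\F_p$-representations of $\GL_n(\O_K)$ and $\SL_n(\O_K)$. We write $M^1$ for the restriction of $M$ to $\SL_n$, and $[M:s]$ for a Jordan--Hölder multiplicity.

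\begin{lemm}\label{weights}
Restriction defines a surjection $\s\to\Sigma$. For $s\in\s$ and any finite-dimensional smooth $\ov\F_p$-representation $M$ of $\GL_n(\O_K)$, we have
\[
[M^1:s^1]=\sum_{\chi:\,k^\times\to\ov\F_p^\times}[M\otimes(\chi\circ\det):s].
\]
\end{lemm}

\begin{proof}
Let $U\subset\SL_n(k)$ be the $p$-group of upper triangular unipotent matrices. It is standard that $\dim s^U=1$ (see \cite[Lemma 2.5]{Her}). The restriction of $s$ to the normal subgroup $\SL_n(k)$ is semi-simple, and each irreducible summand has a non-zero $U$-fixed vector. So $s^1$ is irreducible. Each $\sigma\in\Sigma$ embeds in an irreducible quotient of $\Ind\sigma$, which gives surjectivity.

To prove the formula we may assume that $M$ is irreducible. Induction from $\SL_n(k)$ to $\GL_n(k)$ gives $\Ind M^1=\bigoplus_\chi M\otimes(\chi\circ\det)$. The formula is then the equality $\dim\Hom(s^1,M^1)=\dim\Hom(s,\Ind M^1)$.
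\end{proof}

\subsection{Types and multiplicities}

For each inertial type $t$ for $\GL_n$, fix a finite-dimensional smooth representation $\sgl(t)$ of $\GL_n(\O_K)$ over $\Qpb$, such that:
\begin{enumerate}
\item[(a)] the central character of $\sgl(t)$ is $\det t$;
\item[(b)] $\sgl(t\otimes\chi)\simeq\sgl(t)\otimes(\chi\circ\det)$ for every smooth character $\chi$ of $\O_K^\times$.
\end{enumerate}
The crystalline types fixed in \cite[\S5.2.1]{DR} have these properties, and so do Henniart's semi-stable types for $n=2$ \cite[Appendix]{BM}. The proofs below use nothing else about types.

Let $\sgl(\ell)$ be the tensor product over $\iota$ of the algebraic representations of highest weight $\ell_\iota-(n-1,\dots,1,0)$, with $\GL_n(\O_K)$ acting through $\iota$. Its restriction $\ssl(\lambda)$ to $\SL_n(\O_K)$ depends only on $\lambda$. With a bar denoting semi-simplified reduction, put
\[
a_{\ell,t}(s)=[\,\ov{\sgl(t)\otimes\sgl(\ell)}:s\,].
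\]

\begin{defi}\label{defmult}
Let $c$ be a twist class of lifts of $\tau$, let $t\in c$, and let $h=\#\Gg_I(\tau)$. In the rational Grothendieck group of $\SL_n(k)$, put
\[
\ov{\ssl(c)}=\tfrac1h\,\ov{\sgl(t)}^{\,1}.
\]
By (b), this does not depend on $t\in c$. For $\sigma\in\Sigma$, put
\[
\alpha_{\lambda,c}(\sigma)=[\,\ov{\ssl(c)}\otimes\ov{\ssl(\lambda)}:\sigma\,],\qquad
\alpha_{\lambda,\tau}(\sigma)=\sum_c\alpha_{\lambda,c}(\sigma).
\]
\end{defi}

\begin{rema}
The class $\ov{\ssl(c)}$ is the one that \cite[Definition 5.2.6]{DR} builds from the lift $t$. There $\sgl(t)$ is irreducible, and its restriction is $m(\pi_1\oplus\dots\oplus\pi_f)$ with distinct conjugate irreducible $\pi_i$. The class considered is $\frac1m\ov{\pi_1}$. Frobenius reciprocity gives $fm^2=\dim\End(\sgl(t)^1)=h$, and the $\ov{\pi_i}$ are equal by Lemma \ref{weights}. So the two definitions agree.

This class does depend on $c$, even for $n=2$. Let $\eta$ be the quadratic character of $I_K$, and let $\beta$ be a character trivial on wild inertia with $\beta^{q-1}=\eta$. Then $1\oplus\eta$ and $\beta\oplus\beta^q$ lift the same $\tau$, but their types have dimensions $q+1$ and $q-1$. This is why we sum over $c$.
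\end{rema}

Let $\zeta$ be the character of $\O_K^\times$ corresponding to $\omega^{-n(n-1)/2}\det\ov r$. It depends only on $\ov r$. By (a), for any $t$,
\begin{equation}\label{central}
\ov{\sgl(t)\otimes\sgl(\ell)}\ \text{ has central character }\ \zeta\cdot\ov{\det t/\psi_0}.
\end{equation}

\begin{prop}\label{mult}
The $\alpha_{\lambda,c}(\sigma)$ are non-negative integers. If $s\in\s$ has central character $\zeta$, then
\[
\alpha_{\lambda,c}(s^1)=\sum_{t\in c\cap T}a_{\ell,t}(s).
\]
\end{prop}

\begin{proof}
The $n$-th power map is bijective on smooth characters of the pro-$p$ group $1+\m_K$. So we can choose $t_0\in c$ such that $\det t_0/\psi_0$ is tame. For every $s\in\s$, Lemma \ref{weights} and (b) give
\[
h\,\alpha_{\lambda,c}(s^1)=\sum_{\chi\text{ tame}}a_{\ell,t_0\otimes\chi}(s).
\]
The stabilizer of $t_0$ among tame characters is $\Gg_I(\tau)$, so each type occurring on the right occurs exactly $h$ times. This proves integrality.

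Suppose now that $s$ has central character $\zeta$. A tame character with trivial reduction is trivial. By \eqref{central}, the term indexed by $\chi$ therefore vanishes unless $t_0\otimes\chi\in T$. Conversely, every element of $c\cap T$ is of the form $t_0\otimes\chi$ with $\chi^n$ tame, hence with $\chi$ tame. Dividing by $h$ gives the formula.
\end{proof}

\subsection{The equality of cycles}

Let $(\cc_s(\ov r))_{s\in\s}$ be a family of $(d-1)$-dimensional cycles on $\spec R/\varpi$. The Breuil--Mézard formula for $(\ell,t,\psi)$, where $\det t=\psi_0$, reads
\begin{equation}\label{BMGL}
Z_{d-1}\bigl(\tilde R^{\bullet,\psi}(\ell,t,\ov r)/\varpi\bigr)=\sum_{s\in\s}a_{\ell,t}(s)\,\cc_s(\ov r).
\end{equation}
By \eqref{central}, only weights with central character $\zeta$ contribute. We normalize the family by setting $\cc_s(\ov r)=0$ for all other $s$, as is implicit in \cite{DR}. We then put
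\[
\cc_\sigma(\ov\rho)=\sum_{s^1=\sigma}\cc_s(\ov r).
\]

\begin{theo}\label{BM}
If \eqref{BMGL} holds for every $t\in T$, then
\begin{equation}\label{BMPGL}
Z_{d-1}\bigl(R^\bullet(\lambda,\tau,\ov\rho)/\varpi\bigr)=\sum_{\sigma\in\Sigma}\alpha_{\lambda,\tau}(\sigma)\,\cc_\sigma(\ov\rho).
\end{equation}
If \eqref{BMGL} holds for every $t\in c\cap T$, for one twist class $c$ of lifts of $\tau$, then
\[
Z_{d-1}(A_c/\varpi)=\sum_{\sigma\in\Sigma}\alpha_{\lambda,c}(\sigma)\,\cc_\sigma(\ov\rho).
\]
\end{theo}

\begin{proof}
By \eqref{BMGL} and Proposition \ref{mult},
\[
\sum_{t\in c\cap T}Z_{d-1}(A_t/\varpi)=\sum_{s\in\s}\alpha_{\lambda,c}(s^1)\,\cc_s(\ov r)=\sum_{\sigma\in\Sigma}\alpha_{\lambda,c}(\sigma)\,\cc_\sigma(\ov\rho).
\]
With Remark \ref{refined}, this is the second assertion. Summing over $c$ and applying Theorem \ref{cycles} gives the first.
\end{proof}

When $T$ is a single orbit of $\Qq(\tau)$, we have $A=A_c$ for the class $c$ containing $T$. The second assertion is then \cite[Theorem 5.4.2]{DR}.

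\begin{coro}
Assume the Breuil--Mézard conjecture for one lift $\ov r$ of $\ov\rho$. That is, assume that a single family $(\cc_s(\ov r))$ satisfies \eqref{BMGL} for all regular $\ell$, all de Rham lifts $\psi$ of $\det\ov r$ with weights $|\ell_\iota|$, and all $t$ with $\det t=\psi_0$. Then the family $(\cc_\sigma(\ov\rho))$ satisfies \eqref{BMPGL} for all regular $\lambda$ and all $\tau$.

In particular, \eqref{BMPGL} holds unconditionally for $n=2$, $K=\Q_p$ and $p>2$, in both the crystalline and the semi-stable case.
\end{coro}

\begin{proof}
The cycles $\cc_\sigma(\ov\rho)$ do not depend on $\lambda$, $\tau$, $\ell$ or $\psi$, so the first assertion follows from Theorem \ref{BM}. For $n=2$, $K=\Q_p$ and $p>2$, the hypothesis is known for every $\ov r$ by \cite{Kis09,EG,Pas15,HT,Pas16,Tun}.
\end{proof}

\end{document}
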